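\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\Run}{\mathsf{Run}}
\newcommand{\RCA}{\mathsf{RCA}_0}
\newcommand{\ACA}{\mathsf{ACA}_0}
\newcommand{\ATR}{\mathsf{ATR}_0}
\newcommand{\res}{\mathord{\upharpoonright}}

\title{The Exact Complexity of Transfinite Learning Processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Aschieri proved that the learning process generated by an update procedure of any countable ordinal $\alpha$ terminates. We determine the exact complexity of these processes.

First, we show that if the procedure is computed by a tree of height less than $\beta$, then the process is computed by a tree of height less than $E^\alpha(\beta)$, where $E^\alpha$ is the $\alpha$-th iterate of ordinal exponentiation.

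Secondly, we prove the converse: every functional of height less than $E^\alpha(\beta)$ can be read off any zero of such a procedure. The bound is therefore optimal for all $\alpha$ and $\beta$, whatever method is used to find zeros.

Last, we characterize the functions computed by update procedures of G\"odel's system $\mathsf T$, and show that the termination theorem is equivalent to $\ATR$.
\end{abstract}

\maketitle

\section{Introduction}

Our purpose is to measure exactly the learning processes studied in Aschieri's dissertation \cite{Thesis}. An update procedure of ordinal $\alpha$ inspects a sequence $f=(f_\gamma)_{\gamma<\alpha}$ of numerical functions, meant to approximate a hierarchy of oracles. It either accepts $f$, which is then called a \emph{zero}, or asks for one value to be corrected. The \emph{learning process} makes the requested corrections one after another, each time erasing the levels above the corrected one. Zeros yield witnesses for classically provable existential statements.

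The main theorem of \cite[Chapter 6]{Thesis}, see also \cite{CSL}, says that the learning process always reaches a zero. Its proof is non-constructive and gives no bound. The dissertation also computes zeros in system $\mathsf T$ when $\alpha$ is finite, and by bar recursion when $\alpha=\omega^k$.

\medskip
\emph{Known Bounds.} Update procedures with finitely many levels are due to Avigad \cite{Avigad}. In that case each level costs at most one ordinal exponential, by an argument that goes back to Ackermann \cite{Ackermann} and Tait \cite{Tait}; Towsner \cite{Towsner} presents it as a priority argument. Transfinite levels occur in the epsilon substitution method for predicative theories \cite{MTB,MT,Arai02}. The closest work to ours is Arai's. He bounds the substitution process for theories of jump hierarchies by means of Veblen functions, and shows that its length is computable by recursion below the proof-theoretic ordinal of the theory \cite{Arai02,Arai11}. These bounds concern the procedures that come from particular formal systems, and they are optimal for the system as a whole. To our knowledge, the exact bound for a given ordinal and a given complexity of the procedure has not been determined before.

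\medskip
\emph{The Result.} As in the no-counterexample interpretation, we let a procedure depend on a parameter $p\in\N^\N$. We measure a continuous functional by its \emph{height}, the ordinal that bounds the rounds of queries needed to compute it. Let $\Run_\U(p)$ be the learning process of $\U$ at $p$. Say that $\U$ \emph{determines} a functional $F:\N^\N\to\N$ if $f_0(0)=F(p)$ for every $p$ and \emph{every} zero $f$ of $\U$ at $p$.

The functions $E^\alpha$ are defined in \S\ref{sec-defs}. If $\alpha=\omega^{a_1}+\dots+\omega^{a_k}$ in Cantor normal form and $\beta$ is infinite, then in terms of the Veblen functions
\[E^\alpha(\beta)=\varphi_{a_1}(\varphi_{a_2}(\cdots\varphi_{a_k}(\beta)\cdots)).\]

\begin{theorem}[Main Theorem]\label{thm-main}
Let $\alpha\geq1$ and $\beta$ be countable ordinals.
\begin{enumerate}
\item If $\U$ is an update procedure of ordinal $\alpha$ and height less than $\beta$, then its learning process terminates and $\Run_\U$ has height less than $E^\alpha(\beta)$.
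\item A functional $F:\N^\N\to\N$ is determined by an update procedure of ordinal $\alpha$ and height less than $\beta$ if and only if its height is less than $E^\alpha(\beta)$.
\item For every $\xi<E^\alpha(\beta)$ there is an update procedure of ordinal $\alpha$ and height less than $\beta$ such that no functional of height less than $\xi$ returns a finite zero of it at every $p$.
\end{enumerate}
\end{theorem}

Finite values of $\beta$ are included. For example, $E^\omega(2)=\varepsilon_0$: procedures with $\omega$ levels that make just two rounds of queries determine exactly the functionals of height less than $\varepsilon_0$.

\medskip
\emph{Sources of the Proof.} The treatment of a single level in the upper bound is the classical one cited above. The construction for the converse adapts the passage from $z$ to $z+\omega^x$ in the well-ordering proofs of Gentzen \cite{Gentzen}, Feferman \cite{Feferman} and Sch\"utte \cite{Schutte}. Marcone and Montalb\'an \cite{MM} give a computability-theoretic form of those proofs. The iterates $E^\alpha$ are hyperations in the sense of Fern\'andez-Duque and Joosten \cite{FJ}.

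\medskip
\emph{Plan of the Paper.} Section \S\ref{sec-defs} contains the definitions. In \S\ref{sec-upper} we assign decreasing ordinals to a learning process. In \S\ref{sec-lower} we turn functionals into update procedures and prove the Main Theorem. In \S\ref{sec-cons} we derive its effective version and find the logical strength of termination.

\section{Update Procedures, Heights and Hyperexponentials}\label{sec-defs}

All ordinals are countable. For $\delta\leq\eta$ we write $\eta-\delta$ for the ordinal with $\delta+(\eta-\delta)=\eta$. For $\delta>\eta$ we set $\eta-\delta=0$.

\begin{definition}[Update Procedures, Learning Processes]
A \emph{location} is a pair $(\gamma,n)\in\alpha\times\N$, and $\gamma$ is its \emph{level}. An \emph{update procedure of ordinal $\alpha$} is a continuous map $\U$ sending $p\in\N^\N$ and $f\in\N^{\alpha\times\N}$ to an element of the discrete set $(\alpha\times\N\times\N)\cup\{\emptyset\}$, such that:
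\begin{itemize}
\item[(U)] if $\U(p,f)=(\gamma,n,m)$, $g_\delta=f_\delta$ for all $\delta<\gamma$, and $g_\gamma(n)=m$, then $\U(p,g)$ is not of the form $(\gamma,n,m')$.
\end{itemize}
A \emph{zero} at $p$ is an $f$ with $\U(p,f)=\emptyset$. It is \emph{finite} if almost all its values are $0$.

The \emph{learning process} at $p$ starts from the constant function $f^0=0$ and stops at the first zero. If $\U(p,f^t)=(\gamma,n,m)$, then $f^{t+1}$ is obtained from $f^t$ by giving $(\gamma,n)$ the value $m$ and giving every location of level greater than $\gamma$ the value $0$. We call this an \emph{update of level $\gamma$}. The sequence $f^0,f^1,\dots$ is $\Run_\U(p)$.
\end{definition}

The procedures that ignore $p$ are those of \cite{Thesis}. The \emph{variables} of $\U$ are the locations and the \emph{parameters} $p(0),p(1),\dots$.

\begin{definition}[Computation Trees, Height]
In a \emph{computation tree}, each node $v$ has an ordinal \emph{label} $h(v)$ and \emph{queries} a finite set $Q(v)$ of variables.
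\begin{enumerate}
\item If $h(v)>0$, then $v$ has one child for each assignment of numbers to $Q(v)$, and all its children have smaller labels.
\item If $h(v)=0$, then $v$ is a \emph{leaf} and carries a function from assignments to $Q(v)$ to outputs.
\end{enumerate}
An input selects a finite branch and an output, so the tree computes a function. The \emph{height} of a function is the least root label of a tree that computes it.
\end{definition}

Height $0$ thus means dependence on finitely many variables. A node with positive label can halt by passing to a leaf that queries nothing. We compare this measure with the one that allows a single query per node in \S\ref{sec-seq}.

\begin{lemma}[Heights]\label{lem-heights}
Every continuous function of countably many numerical variables into a discrete set has a height. Every ordinal $\xi$ is the height of some $F_\xi:\N^\N\to\N$.
\end{lemma}

\begin{proof}
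Query the variables one at a time until the function is constant. By continuity this tree is well-founded, so we can label it by its rank function.

Let $F_0(p)=p(0)$. For $\xi>0$, list the ordinals below $\xi$ as $\xi_0,\xi_1,\dots$, each occurring infinitely often. Split the positive integers into infinite sets $X_0,X_1,\dots$. Let $F_\xi(p)$ be $F_{\xi_n}$ applied to the values of $p$ on $X_n$, where $n=p(0)$. By induction its height is at most $\xi$.

Suppose a tree for $F_\xi$ has root label $\zeta<\xi$. Choose $n$ such that $\xi_n=\zeta$ and the root queries nothing in $X_n$. Fix $p$ outside $X_n$, with $p(0)=n$. This answers the queries of the root. If $\zeta=0$, it follows that $F_0$ is constant. If $\zeta>0$, it follows that $F_\zeta$ has height less than $\zeta$. Both are false.
\end{proof}

\begin{definition}[Hyperexponentials]
Let $E(0)=0$ and $E(1+\xi)=\omega^\xi$. Let $E_0=E$, and for $a>0$ let $E_a$ enumerate the common fixed points of the $E_b$ with $b<a$. Thus, for $a>0$,
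\[E_a(0)=0,\qquad E_a(1)=1,\qquad E_a(2+\xi)=\varphi_a(\xi).\]
For $\alpha=\omega^{a_1}+\dots+\omega^{a_k}$ in Cantor normal form, let $E^\alpha=E_{a_1}\circ\dots\circ E_{a_k}$; in particular $E^0$ is the identity. Let $L^\alpha(\xi)$ be the largest $x$ with $E^\alpha(x)\leq\xi$, and write $L$ for $L^1$.
\end{definition}

Each $E^\alpha$ is strictly increasing and continuous and fixes $0$, so $L^\alpha$ is well defined. Since $E_b\circ E_a=E_a$ for $b<a$, we have
\begin{equation}\label{eq-add}
E^{\alpha+\alpha'}=E^\alpha\circ E^{\alpha'}.
\end{equation}
From this and the definition of $L^\alpha$ we get
\begin{equation}\label{eq-log}
L^\alpha(\xi)<x\iff\xi<E^\alpha(x),\qquad L^{\alpha+\alpha'}=L^{\alpha'}\circ L^\alpha.
\end{equation}
Call an ordinal \emph{simple} if it is in the range of $E$, that is, if it is $0$ or a power of $\omega$.

\begin{lemma}[Iterated Logarithms]\label{lem-log}
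For each $\xi$, there are only finitely many $\delta$ such that $L^\delta(\xi)$ is not simple. If there is no such $\delta$ below $\eta$, then $\xi=E^\eta(L^\eta(\xi))$.
\end{lemma}

\begin{proof}
The map $\delta\mapsto L^\delta(\xi)$ is non-increasing, and it drops at $\delta+1$ whenever $L^\delta(\xi)$ is not simple. This gives the first claim.

For the second, we show by induction on $\eta$ that $\xi$ is in the range of $E^\eta$. The zero and successor cases are immediate. Let $\eta=\eta'+\omega^a$ with $a>0$, and write $\xi=E^{\eta'}(\zeta)$. Fix $b<a$. By the induction hypothesis, for each $n$ we can write $\zeta=(E_b)^n(\zeta_n)$. Since $\zeta_n=E_b(\zeta_{n+1})\geq\zeta_{n+1}$, some $\zeta_n$ is a fixed point of $E_b$, and then $\zeta=\zeta_n$. So $\zeta$ is fixed by every $E_b$ with $b<a$, and lies in the range of $E_a$.
\end{proof}

\section{An Ordinal Assignment for Learning Processes}\label{sec-upper}

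The idea is the following. A location with value $0$ may still be corrected, and the correction sends the computation back to a node that queried it. We therefore charge a node the exponential of its ordinal for each such location, treating the levels from the top down. A finite part of the process meets only finitely many levels. A level that it does not meet simply applies $E$ to the ordinal, so any stretch of such levels is crossed by a single $E^\eta$.

Fix an update procedure $\U$ of ordinal $\alpha$, a tree for it with labels less than $\beta$, and a parameter $p$.

\begin{lemma}[Basic Properties of Updates]\label{lem-basic}
\leavevmode
\begin{enumerate}
\item If $\U(p,f^t)=(\gamma,n,m)$, then $f^t_\gamma(n)=0\neq m$, and $(\gamma,n)$ is queried on the branch of $(p,f^t)$.
\item If the first $t$ updates concern at most $K$ distinct locations, then $t<2^K$.
\end{enumerate}
\end{lemma}

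\begin{proof}
(1) Condition (U) with $g=f=f^t$ gives $f^t_\gamma(n)\neq m$. If $(\gamma,n)$ were not queried, giving it the value $m$ would not change the output, against (U). Suppose $f^t_\gamma(n)\neq0$. Then this value was written by the update at some time $s<t$, and no update of level less than $\gamma$ has happened since. So $f^s$ and $f^t$ agree below $\gamma$, again against (U).

(2) List the locations by non-decreasing level, and record by a binary word which of them have non-zero values. By (1), each update increases this word lexicographically.
\end{proof}

\begin{definition}[Visits and Blocks]
A \emph{visit} is a pair $u=(t,v)$, where $v$ is a node on the branch of $(p,f^t)$. Visits are ordered by time, and then along the branch. For $\eta\leq\alpha$, cut the sequence of visits at each update of level less than $\eta$. The pieces are the \emph{$\eta$-blocks}. A visit is \emph{$\eta$-new} if its node does not occur earlier in its $\eta$-block.
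\end{definition}

During an $\eta$-block the levels below $\eta$ do not change, and at its beginning all levels from $\eta$ on are $0$. An $\eta$-new visit is $\eta'$-new for every $\eta'\geq\eta$. Every visit is $\alpha$-new. The $0$-new visits are the first visits to nodes.

\begin{definition}[Ordinal Assignment]\label{def-assign}
Let $R$ be a finite initial segment of the visits. Let $\Gamma$ be a finite set of levels containing the level of each location queried in $R$, and put
\[\Delta=\{0,\alpha\}\cup\Gamma\cup\{\gamma+1:\gamma\in\Gamma\}.\]
We define $o_\eta(u)$, for $\eta\in\Delta$ and $\eta$-new $u\in R$, by downward recursion on $\eta$.
\begin{enumerate}
\item $o_\alpha(u)$ is the label of the node of $u$.
\item Let $\delta<\eta$ be consecutive in $\Delta$, with $\delta\notin\Gamma$. By Lemma \ref{lem-basic}, no update within $R$ has level in $[\delta,\eta)$, so $\delta$-blocks and $\eta$-blocks agree on $R$. Put
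\[o_\delta(u)=E^{\eta-\delta}(o_\eta(u)).\]
\item Let $\gamma\in\Gamma$. For a $(\gamma+1)$-new visit $w$, let $a(w)=E(o_{\gamma+1}(w))$, and let $d(w)$ be the number of locations of level $\gamma$ that are queried at $w$ and currently have value $0$. Put
\[\Sigma(w)=\sum_{x\leq w}a(x)\cdot d(x),\qquad o_\gamma(u)=\Sigma(u)+a(u).\]
Here $x$ runs, in chronological order, over the $(\gamma+1)$-new visits in the $(\gamma+1)$-block of $w$.
\end{enumerate}
\end{definition}

We use two features of this definition. First, $o_\eta(u)$ depends only on the nodes visited and the updates made in the $\eta$-block of $u$, up to $u$. Secondly, if no location of level $\gamma$ is queried in $R$, clause (3) reads $o_\gamma(u)=E(o_{\gamma+1}(u))$. By \eqref{eq-add}, enlarging $\Gamma$ therefore changes none of the ordinals already defined. So for a first visit $u$, the ordinal $o(u):=o_0(u)$ does not depend on $R$ or $\Gamma$.

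\begin{lemma}[Descent Lemma]\label{lem-descent}
For $\eta\in\Delta$, the values of $o_\eta$ are less than $E^{\alpha-\eta}(\beta)$, and they strictly decrease along the $\eta$-new visits of each $\eta$-block. In particular, $o$ is less than $E^\alpha(\beta)$ and strictly decreases along first visits.
\end{lemma}

\begin{proof}
By downward induction on $\Delta$. For $\eta=\alpha$ the claim holds because labels decrease along branches. Clause (2) preserves it, by \eqref{eq-add} and strict monotonicity. Consider clause (3).

For $\xi>0$, a finite sum of ordinals less than $E(\xi)$ is less than $E(\xi)$. With the induction hypothesis, this gives the bound on $o_\gamma$. It also gives
\begin{equation}\label{eq-same}
\Sigma(y)+a(y)<\Sigma(x)+a(x)
\end{equation}
whenever $x<y$ are $(\gamma+1)$-new visits in the same $(\gamma+1)$-block. Indeed, the left side is $\Sigma(x)$ followed by finitely many terms less than $a(x)$.

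Now let $u<u'$ be $\gamma$-new visits in the same $\gamma$-block, and let $B,B'$ be their $(\gamma+1)$-blocks. If $B=B'$, we conclude by \eqref{eq-same}. So assume that $B$ precedes $B'$.

Let $g$ and $g'$ be the functions at level $\gamma$ during $B$ and $B'$. No update of level less than $\gamma$ occurs between the two blocks, so by Lemma \ref{lem-basic}, $g'$ retains all non-zero values of $g$. The block $B$ ends with an update of level $\gamma$. Its location is queried in $B$, and $g,g'$ differ there. Let $w$ be the first visit of $B$ that queries a location where $g$ and $g'$ differ. Then $w$ is $(\gamma+1)$-new.

The two blocks agree on the levels below $\gamma$, and both start with $0$ on the levels above $\gamma$. Hence $B'$ visits the same nodes and makes the same updates as $B$, up to a copy $w'$ of $w$. These copies are not $\gamma$-new, so $u'>w'$.

Corresponding $(\gamma+1)$-new visits up to $w$ and $w'$ have the same value of $a$. Those before $w$ and $w'$ also have the same value of $d$, whereas $d(w')<d(w)$. Using \eqref{eq-same}, we obtain
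\[o_\gamma(u')<\Sigma(w')+a(w')\leq\Sigma(w).\]
Finally $\Sigma(w)\leq o_\gamma(u)$. This is clear if $w\leq u$, and follows from \eqref{eq-same} if $u<w$.
\end{proof}

\begin{theorem}[Upper Bound]\label{thm-upper}
The learning process of $\U$ terminates at every $p$, and $\Run_\U$ has height less than $E^\alpha(\beta)$.
\end{theorem}

\begin{proof}
By Lemma \ref{lem-descent}, only finitely many nodes are visited. They query finitely many locations, so the process terminates by Lemma \ref{lem-basic}.

We build a tree for $\Run_\U$ whose nodes correspond to first visits. The parameters queried before a first visit $u$ determine the process up to $u$, and hence determine $o(u)$. The node for $u$ has label $o(u)$, and queries those parameters queried at $u$ that have not been read before. Given their values, simulate the process until it reaches another first visit $u'$ or stops. In the first case pass to the node for $u'$. In the second case halt and output the whole process.

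By Lemma \ref{lem-descent} the labels decrease and are less than $E^\alpha(\beta)$. If $o(u)=0$, no further first visit can occur, so the node for $u$ is a leaf.
\end{proof}

\section{Functionals into Update Procedures}\label{sec-lower}

\subsection{Idea of the Proof}

Let $T$ be a tree computing $F$, and consider a single level. The location with ordinal index $z$ is meant to store a node on the branch of $p$ with label less than $z$. Suppose that it does not, and that we know a node on the branch with label at most $z$. Then one step in $T$ yields either the value $F(p)$ or a correction for that location.

To reach this situation, we keep an index $z$ that is not correctly filled, together with a node of label $z+r$. We then inspect the indices $z+\omega^x\cdot j$, where $\omega^x$ is the leading power in $r$. Each such round lowers the leading exponent of $r$, so one level replaces heights by their logarithms. The states defined below carry out this search on several levels at once.

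A stored value may be wrong, and checking it would cost an extra round. We therefore pass along finite \emph{sets} of states, one of which is true, and make the check together with the next round.

\subsection{States and Witnesses}

Fix a tree $T$ computing $F:\N^\N\to\N$, with root label $\xi_0<E^\alpha(\beta)$. Code the ordinals $z\leq\xi_0$ injectively by natural numbers, with $0$ coded by $0$, so that $(\delta,z)$ names a location. The location $(0,0)$ is reserved for the value of $F$.

\begin{definition}[States and Ranks]
An \emph{entry at level} $\delta<\alpha$ is a triple $(\delta,z,w)$ with $0<z\leq\xi_0$ and $w\in\N$. A \emph{state} $s=(v,S)$ consists of a node $v$ of $T$ and a finite set $S$ of entries at distinct levels. It is an \emph{$\eta$-state} if all these levels are less than $\eta$.

We write $s\res\delta$ for $s$ without its entries at levels $\geq\delta$, and $s+e$ for $s$ with the entry $e$ added. Let $z_\delta(s)$ be the middle component of the entry of $s$ at level $\delta$, or $0$ if there is none. The \emph{ranks} $|s|_\eta$, for $\eta\leq\alpha$, are given by
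\begin{align*}
|s|_0&=h(v),\\
|s|_{\delta+1}&=L(r_\delta(s)),&&\text{where } r_\delta(s)=|s|_\delta-z_\delta(s),\\
|s|_\eta&=L^{\eta-\delta}(|s|_\delta)&&\text{if $\delta\leq\eta$ and $s$ has no entry in }[\delta,\eta).
\end{align*}
\end{definition}

These clauses are consistent by \eqref{eq-log}. The rank $|s|_\eta$ is at most $\xi_0$ and depends only on $s\res\eta$.

Code finite sets of states by natural numbers, so that the code of a set exceeds the last component of every entry of its members.

\begin{definition}[True States and Witnesses]\label{def-true}
A number $w$ is a \emph{candidate} for $(\delta,z)$ if it codes a finite set of $\delta$-states $t$, all with $|t|_\delta<z$. Given $(p,f)$:
\begin{enumerate}
\item $w$ is a \emph{witness} for $(\delta,z)$ if it is a candidate for $(\delta,z)$ and the set it codes has a true member;
\item $(v,S)$ is \emph{true} if $v$ is on the branch of $p$ and, for each $(\delta,z,w)\in S$, we have $f_\delta(z)=w$ and $w$ is not a witness for $(\delta,z)$.
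\end{enumerate}
\end{definition}

This is a definition by recursion on $w$. The same recursion shows:
\begin{itemize}
\item[(W)] Whether $w$ is a witness for $(\delta,z)$, and whether a given $\delta$-state is true, is decided by a finite set of variables that does not depend on $(p,f)$. These variables are parameters or locations of level less than $\delta$.
\end{itemize}

A \emph{result} is a number, a triple, or a finite set of states. It is \emph{correct} at $(p,f)$ if it is, respectively:
\begin{enumerate}
\item the number $F(p)$;
\item a triple $(\delta,z,w)$ with $z>0$, such that $w$ is a witness for $(\delta,z)$ and $f_\delta(z)$ is not;
\item a set with a true member.
\end{enumerate}

\begin{lemma}[One Round Lemma]\label{lem-round}
To each $\eta\leq\alpha$ and each $\eta$-state $s$ one can associate a finite set of variables $Q_\eta(s)$, and a result depending only on their values, such that:
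\begin{enumerate}
\item if the result is a set, its members are $\eta$-states $t$ with $|t|_\eta<|s|_\eta$;
\item if $s$ is true at $(p,f)$, the result is correct at $(p,f)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Call $\delta$ \emph{critical} if $s$ has an entry at $\delta$ or $r_\delta(s)$ is not simple. By Lemma \ref{lem-log}, applied to each stretch of levels without entries, there are finitely many critical levels. By the same lemma, if none lies in $[\delta,\eta)$, then $|s|_\delta=E^{\eta-\delta}(|s|_\eta)$. In that case \eqref{eq-log} gives, for every $\delta$-state $t$,
\begin{equation}\label{eq-lift}
|t|_\delta<|s|_\delta\implies|t|_\eta<|s|_\eta.
\end{equation}
We argue by induction on the number of critical levels below $\eta$.

If there is none, then $s=(v,\emptyset)$, and we query $Q(v)$. If $v$ is a leaf, the result is its output. Otherwise the result is $\{(v',\emptyset)\}$, where $v'$ is the selected child. Property (2) is clear, and (1) follows from \eqref{eq-lift} with $\delta=0$.

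Otherwise, let $\delta$ be the largest critical level below $\eta$. Put $z=z_\delta(s)$, $r=r_\delta(s)$ and $s^-=s\res\delta$. Let $e_0$ be the entry of $s$ at level $\delta$; if there is none, adding $e_0$ to a state means adding nothing. The $\delta$-state $s^-$ has fewer critical levels below $\delta$ than $s$ has below $\eta$, and it is true whenever $s$ is.

If $\omega^x\leq r<\omega^{x+1}$, then $|s|_{\delta+1}=1+x$. So by \eqref{eq-log} and \eqref{eq-lift}, a set satisfies (1) as soon as
\begin{equation}\label{eq-goal}
\text{each of its members is a $(\delta+1)$-state $t$ with } r_\delta(t)<\omega^x.
\end{equation}
There are three cases.

\smallskip
\emph{Case 1: $r$ is not simple.} Write $r=\omega^x\cdot k+r'$, with $1\leq k<\omega$ and $r'<\omega^x$. Let $z_j=z+\omega^x\cdot j$ for $0\leq j\leq k$; note that $z_k\leq|s|_\delta\leq\xi_0$. For $1\leq j\leq k$, query $w_j=f_\delta(z_j)$ and let $e_j=(\delta,z_j,w_j)$. The result is the set consisting of:
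\begin{itemize}
\item the state $s^-+e_k$;
\item all states $t+e_{j-1}$, where $1\leq j\leq k$, $w_j$ is a candidate for $(\delta,z_j)$, and $t$ belongs to the set coded by $w_j$.
\end{itemize}
Condition \eqref{eq-goal} holds, since $r_\delta(s^-+e_k)=r'$ and $|t|_\delta<z_{j-1}+\omega^x$.

Suppose $s$ is true. If no $w_j$ is a witness for its location, then $s^-+e_k$ is true. Otherwise take the least $j$ for which $w_j$ is a witness, and a true member $t$ of the set it codes. Then $t+e_{j-1}$ is true. For $j=1$ this follows from the truth of $s$, and for $j>1$ from the minimality of $j$.

\smallskip
\emph{Case 2: $r=\omega^x$.} Query $Q_\delta(s^-)$ and compute the result for $s^-$ and $\delta$, given by the induction hypothesis. A number or a triple is returned unchanged. A set $C$ is replaced by $\{t+e_0:t\in C\}$.

Each $t\in C$ has $|t|_\delta<|s|_\delta=z+\omega^x$, which gives \eqref{eq-goal}. If $s$ is true, then $C$ has a true member $t$, and $t+e_0$ is true as well.

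\smallskip
\emph{Case 3: $r=0$.} Since $\delta$ is critical, $s$ has an entry at $\delta$. So $z>0$ and $|s|_\delta\leq z$. Again query $Q_\delta(s^-)$, compute the result for $s^-$ and $\delta$, and return a number or a triple unchanged. A set $C$ is replaced by the triple $(\delta,z,w)$, where $w$ is the code of $C$.

The members of $C$ have $\delta$-rank less than $z$, so $w$ is a candidate for $(\delta,z)$. If $s$ is true, then $C$ has a true member, so $w$ is a witness. The truth of $s$ also says that $f_\delta(z)$ is not a witness. Hence the triple is correct.
\end{proof}

\subsection{The Update Procedure}

\begin{theorem}[Compression Theorem]\label{thm-lower}
The functional $F$ is determined by an update procedure of ordinal $\alpha$ and height at most $L^\alpha(\xi_0)$, which is less than $\beta$.
\end{theorem}

\begin{proof}
We describe a tree for $\U$. Apart from the leaves used for halting, each node carries a non-empty finite set $C$ of $\alpha$-states and has label $\max_{s\in C}|s|_\alpha$. The root carries $\{(v_0,\emptyset)\}$, where $v_0$ is the root of $T$. Its label is $L^\alpha(\xi_0)$, which is less than $\beta$ by \eqref{eq-log}.

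A node carrying $C$ queries the location $(0,0)$, the variables that decide the truth of the members of $C$, and all the sets $Q_\alpha(s)$ for $s\in C$. It selects the first true $s\in C$ and acts on its result, given by Lemma \ref{lem-round}.
\begin{enumerate}
\item For a number $y$, it outputs $\emptyset$ if $f_0(0)=y$, and $(0,0,y)$ otherwise.
\item For a triple, it outputs that triple.
\item For a non-empty set $C'$, it passes to a child carrying $C'$.
\end{enumerate}
If $C$ has no true member, or the result is the empty set, it outputs $\emptyset$.

By Lemma \ref{lem-round}(1), labels decrease. Case (3) cannot occur at label $0$, so those nodes are leaves. We thus have a computation tree.

The state at the root is true at every $(p,f)$. By Lemma \ref{lem-round}(2) and induction, every set on the branch of $(p,f)$ has a true member, and every result used there is correct. In particular, $\U(p,f)=\emptyset$ can only arise from case (1), and then $f_0(0)=F(p)$.

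It remains to check (U). The location $(0,0)$ is updated only to $F(p)$, and only when its value differs from $F(p)$, so (U) holds for it. Suppose $\U(p,f)=(\delta,z,w)$ with $z>0$, that $g$ agrees with $f$ below $\delta$, and that $g_\delta(z)=w$. Then $w$ is a witness for $(\delta,z)$ at $(p,f)$. By (W), it is one at $(p,g)$ too. A correct triple never replaces a witness, so $\U(p,g)$ does not update $(\delta,z)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main}]
Part (1) is Theorem \ref{thm-upper}. If $\U$ determines $F$, then $F(p)$ is a function of $\Run_\U(p)$. So part (2) follows from part (1) and Theorem \ref{thm-lower}. For part (3), let $\U$ determine the functional $F_\xi$ of Lemma \ref{lem-heights}. If $Z(p)$ is a zero at each $p$, then $F_\xi(p)=Z(p)_0(0)$, so any tree for $Z$ gives a tree for $F_\xi$ with the same labels.
\end{proof}

\section{Consequences of the Main Theorem}\label{sec-cons}

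\subsection{One Query at a Time}\label{sec-seq}

Define the \emph{sequential height} of a function using trees in which each inner node queries one variable and each leaf carries a constant.

\begin{corollary}[Sequential Heights]\label{cor-seq}
If $\omega\cdot\beta=\beta$, then parts (1) and (2) of Theorem \ref{thm-main} also hold for sequential heights.
\end{corollary}

\begin{proof}
Let a function have height $\xi$. Its sequential height is at least $\xi$. Asking the queries of each node one by one shows, by induction, that it is less than $\omega\cdot(\xi+1)$. So if $\omega\cdot\Lambda=\Lambda$, the two heights are less than $\Lambda$ for the same functions. For $\beta>0$ this applies to $\Lambda=\beta$. It also applies to $\Lambda=E^\alpha(\beta)$, which is a power of $\omega$ with infinite exponent.
\end{proof}

\subsection{Lengths of Learning Processes and Provably Recursive Functions}

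We use the standard notations for ordinals below $\Gamma_0$. Call a functional \emph{${<}\Lambda$-recursive} if it is computed by a tree with root label less than $\Lambda$ whose labels, query sets and outputs are primitive recursive. This is recursion by descent, as in \cite{FS}. A function of a number $n$ is treated as a functional evaluated at the constant parameter $n$.

\begin{corollary}[Effective Version]\label{cor-eff}
Let $1\leq\alpha<\Gamma_0$ and $\beta<\Gamma_0$.
\begin{enumerate}
\item If an update procedure of ordinal $\alpha$ is ${<}\beta$-recursive, then its learning process, and in particular the number of its steps, is ${<}E^\alpha(\beta)$-recursive.
\item The functionals determined by such procedures are exactly the ${<}E^\alpha(\beta)$-recursive ones.
\end{enumerate}
\end{corollary}

\begin{proof}
Addition, subtraction, Cantor normal forms and the maps $E^\eta$ and $L^\eta$ are primitive recursive on Veblen normal forms. So is the finite set $D(\xi)$ of exceptional $\delta$ in Lemma \ref{lem-log}, since it can be read off the normal form of $\xi$:
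\begin{itemize}
\item $D(0)=D(1)=\emptyset$;
\item $D(\xi)=\{\omega^b+\delta:\delta\in D(\zeta)\}$ if $\xi=E_b(\zeta)$ with $\zeta<\xi$;
\item $D(\xi)=\{0\}\cup\{1+\delta:\delta\in D(L(\xi))\}$ if $\xi$ is not simple.
\end{itemize}

In the proof of Theorem \ref{thm-upper}, the ordinal $o(u)$ is computed by recursion on the finite set $\Delta$. By Lemma \ref{lem-basic}, each simulation covers fewer than $2^K$ updates, where $K$ is the number of locations queried so far.

In the proof of Theorem \ref{thm-lower}, Definition \ref{def-true} is a course-of-values recursion, and Lemma \ref{lem-round} is a recursion on the number of critical levels. Hence both constructions turn primitive recursive trees into primitive recursive trees.
\end{proof}

We now use two classical facts. The type two functionals of system $\mathsf T$ are exactly the ${<}\varepsilon_0$-recursive ones \cite{TaitInf,AF}. For each theory in the table below, taken with full induction except for $\ATR$, the provably recursive functions are the ${<}\Lambda$-recursive ones, where $\Lambda$ is the ordinal shown \cite{Feferman,FS,Rathjen}.

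\begin{corollary}[Update Procedures of System $\mathsf T$]\label{cor-table}
In each row, the functions determined by update procedures of system $\mathsf T$ with ordinal in the given range are exactly the provably recursive functions of the theory.
\[
\begin{array}{lll}
\text{Range}&\Lambda&\text{Theory}\\\hline
\alpha<\omega&\varepsilon_0&\text{Peano Arithmetic}\\
\alpha<\omega\cdot2&\varepsilon_{\varepsilon_0}&\text{Elementary Analysis}\\
\alpha<\omega^\omega&\varphi_\omega(0)&\Delta^1_1\text{-comprehension rule}\\
\alpha<\varepsilon_0&\varphi_{\varepsilon_0}(0)&\Delta^1_1\text{-comprehension axiom}\\
\alpha<\Gamma_0&\Gamma_0&\ATR
\end{array}
\]
\end{corollary}

\begin{proof}
Apply Corollary \ref{cor-eff} with $\beta=\varepsilon_0$. In each row, $\Lambda$ is the supremum of the ordinals $E^\alpha(\varepsilon_0)$.
\end{proof}

The first row recovers Avigad's analysis of arithmetic \cite{Avigad}, and the second agrees with the case study in \cite[Chapter 6]{Thesis}. That chapter also proposes that the ordinals below $\omega^\omega$ correspond to the $\Delta^1_1$-comprehension axiom. For procedures of system $\mathsf T$, the table shows that they correspond to the rule, in line with \cite{MT}. The axiom requires all ordinals below $\varepsilon_0$.

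\subsection{The Logical Strength of Termination}

Here procedures have no parameter and are given by codes of continuous functions. Let $\mathsf{Zero}(\alpha)$ say that every update procedure of ordinal $\alpha$ has a zero. Let $\mathsf{Term}(\alpha)$ say that every such procedure has a terminating learning process.

We quote the following from \cite{MM}. The system $\Pi^0_\gamma\text{-}\mathsf{CA}_0$ extends $\RCA$ by the statements that $\gamma$ is well-ordered and that the Turing jump can be iterated along $\gamma$, starting from any set. The system $\ATR$ asserts the same iteration along every well-order. For linear orders $A$ and $B$, the order $\varphi(A,B)$ consists of the terms built from $0$, addition, functions $\varphi_b$ for $b\in A$, and constants $\varphi_{A,v}$ for $v\in B$, which are fixed points of all the $\varphi_b$. The system $\ATR$ proves that $\varphi(A,0)$ is well-ordered whenever $A$ is, a result of H.~Friedman. For a computable ordinal $a$, the system $\Pi^0_{\omega^a}\text{-}\mathsf{CA}_0$ proves that $\varphi(a,B)$ is well-ordered whenever $B$ is.

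\begin{theorem}[Strength of the Termination Theorem]
\leavevmode
\begin{enumerate}
\item Over $\RCA$, the statement that $\mathsf{Zero}(\alpha)$ holds for all well-orders $\alpha$ is equivalent to $\ATR$. The same is true of $\mathsf{Term}$.
\item Let $a$ be a computable ordinal. Over $\RCA$ together with the well-ordering of $\omega^a$, both $\mathsf{Zero}(\omega^a)$ and $\mathsf{Term}(\omega^a)$ are equivalent to $\Pi^0_{\omega^a}\text{-}\mathsf{CA}_0$.
\end{enumerate}
\end{theorem}

\begin{proof}
Clearly $\mathsf{Term}(\alpha)$ implies $\mathsf{Zero}(\alpha)$.

\emph{From jump hierarchies to termination.} Both systems contain $\ACA$. Query the locations one at a time until the code of $\U$ gives a value. This tree has no infinite branch, so its Kleene--Brouwer order $B$ is a well-order \cite[Lemma V.1.3]{Simpson}. Label the leaves by $0$ and each other node $v$ by $2+v$.

We may assume $\alpha=\omega^A$. In (2) take $A=a$. In (1) take for $A$ the given well-order and move each level $\gamma$ to $\omega^\gamma$.

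Definition \ref{def-assign} then takes values in $\varphi(A,B)$, or in $\varphi(0,1+B)$ if $\alpha=1$. Indeed, a gap between two levels is crossed by a finite composition of maps $E_b$ with $b\in A$, and the gap below $\alpha$ by the map sending $0$ to $0$ and $2+v$ to $\varphi_{A,v}$. Lemma \ref{lem-basic} and the descent in Lemma \ref{lem-descent} concern finite initial segments of the process. Their proofs use only finite induction and the identities and inequalities of the notation system, so they go through in $\ACA$.

An infinite learning process thus gives an infinite descending sequence in this notation system. In (2), this contradicts the quoted result directly. In (1), it does so after embedding $\varphi(A,B)$ in $\varphi(A+B,0)$ by $\varphi_{A,v}\mapsto\varphi_v(0)$.

\emph{From zeros to jump hierarchies.} Fix a well-order $\alpha$ and a set $Y$. Choose a bounded formula $\theta$ such that the jump of a set $Z$ is $\{n:\exists m\,\theta(n,m,Z)\}$. Use the levels $(\gamma,i)$, for $\gamma<\alpha$ and $i<2$, ordered lexicographically. From $f$ define
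\[W_\gamma=f_{(\gamma,0)},\qquad H_\gamma=\{n:f_{(\gamma,1)}(n)\neq0\},\qquad Z_\gamma=Y\oplus\bigoplus_{\delta<\gamma}H_\delta.\]
An \emph{error} of $f$ is one of the following.
\begin{enumerate}
\item[(a)] $\theta(n,m,Z_\gamma)$ holds but $\theta(n,W_\gamma(n),Z_\gamma)$ fails. Its correction is $((\gamma,0),n,m)$.
\item[(b)] $f_{(\gamma,1)}(n)$ differs from the truth value $i\in\{0,1\}$ of $\theta(n,W_\gamma(n),Z_\gamma)$. Its correction is $((\gamma,1),n,i)$.
\end{enumerate}
If $f$ has no error, then each $H_\gamma$ is the jump of $Z_\gamma$, so $f$ computes a jump hierarchy over $Y$.

Suppose no such hierarchy exists. Then every $f$ has an error. Let $\U(f)$ be the correction of the first one, in a fixed enumeration. Each possible error is decided by finitely many values of $f$, so $\U$ is total and continuous. A corrected location has no error as long as the lower levels stay the same, so (U) holds. But $\U$ has no zero, and $\mathsf{Zero}(2\cdot\alpha)$ fails.

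This proves (1). It also proves (2) for $a>0$, since $2\cdot\omega^a\cong\omega^a$. For $a=0$, use only the level $(0,0)$ and errors of kind (a); an $f$ without errors then computes the jump of $Y$.
\end{proof}

\section{Conclusion and Further Work}

For all countable $\alpha\geq1$ and $\beta$, learning along $\alpha$ levels turns heights below $\beta$ into exactly the heights below $E^\alpha(\beta)$. No other method of finding zeros has a better worst case.

Two questions are left open. For sequential heights, Corollary \ref{cor-seq} gives the exact bound only when $\omega\cdot\beta=\beta$. Moreover, our constructions use a computation tree for $\U$. They do not answer the question raised in \cite{Thesis} of computing zeros uniformly in $\U$ with bar recursion of type $0$ alone.

\end{document}
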